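\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\td}{td}

\title{Ehrhart sign patterns of smooth polytopes with few facets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $d\ge3$, each of the $2^{d-2}$ sign patterns of the middle Ehrhart coefficients occurs for a smooth $d$-dimensional lattice polytope with at most $d+6$ facets. We also determine the least number of facets that allows a prescribed coefficient to be negative. It is $d+2$ in the degrees $1,\ldots,d-4$ and $d+3$ in the remaining middle degrees. Finally, the least number of facets that allows all middle coefficients to be negative simultaneously is exactly $d+3$.
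\end{abstract}

\section{Introduction}

Let $P\subset\R^d$ be a full-dimensional polytope with vertices in $\Z^d$. By a theorem of Ehrhart (see \cite{BR}), there are rational numbers $e_j(P)$ such that
\[
 L_P(t)=|tP\cap\Z^d|=\sum_{j=0}^d e_j(P)t^j
\]
for all positive integers $t$. The three numbers $e_0(P)$, $e_{d-1}(P)$, $e_d(P)$ are always positive. The others, $e_1(P),\ldots,e_{d-2}(P)$, are the \emph{middle Ehrhart coefficients}. The polytope is \emph{smooth} if the primitive edge directions at each vertex form a basis of $\Z^d$. A smooth polytope with $d+\rho$ facets defines a nonsingular projective toric variety of Picard number $\rho$; see \cite{CLS}.

Given $J\subseteq\{1,\ldots,d-2\}$, say that $P$ \emph{realizes} $J$ if $e_j(P)<0$ for $j\in J$ and $e_j(P)>0$ for $j\notin J$. Hibi, Higashitani, Tsuchiya, and Yoshida \cite{HHTY} asked whether every $J$ is realized by a lattice polytope. Liu, Tao, and Xin \cite{LTX} recently showed that it is. Their examples are Cartesian products involving nonsmooth simplices, and the number of factors grows with the dimension. One can make such examples smooth by refining the normal fan, but this gives no control over the number of facets.

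For smooth polytopes, Castillo, Liu, Nill, and Paffenholz \cite[Theorem~1.2]{CLNP} realized the set $J=\{1,\ldots,d-2\}$ by repeatedly truncating vertices. Their truncated cube in dimension three already has $326$ facets. Liu, Tang, Tao, and Zhang \cite[Theorem~1.3]{LTTZ} then found the least number of facets of a smooth $d$-polytope with \emph{some} negative coefficient. It is $d+3$ for $d=3,4$ and $d+2$ for $d\ge5$. In general dimension they make $e_{d-2}$ negative with $d+3$ facets and $e_{d-4}$ negative with $d+2$ facets. These results lead to the following question.

\begin{question}
How many facets does a smooth polytope need if the signs of its Ehrhart coefficients are prescribed?
\end{question}

Let $m_d(J)$ be the least number of facets of a smooth lattice $d$-polytope realizing $J$. Our main result is that $m_d(J)-d$ is bounded by an absolute constant.

\begin{theorem}\label{thm:patterns}
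For every $d\ge3$ and every $J\subseteq\{1,\ldots,d-2\}$,
\[
 m_d(J)\le d+6.
\]
If $d-2\notin J$, then $m_d(J)\le d+5$.
\end{theorem}

The proof does not use \cite{LTX}, so it also gives a new solution of the original sign pattern problem. For a single prescribed coefficient, and for the pattern with all middle coefficients negative, we obtain exact values. Let $m_{d,j}$ be the least number of facets of a smooth lattice $d$-polytope with $e_j(P)<0$.

\begin{theorem}\label{thm:exact}
Let $d\ge3$.
\begin{enumerate}
\item For $1\le j\le d-2$,
\[
 m_{d,j}=\begin{cases}d+2,&j\le d-4,\\ d+3,&j\ge d-3.\end{cases}
\]
\item We have $m_d(\{1,\ldots,d-2\})=d+3$.
\end{enumerate}
\end{theorem}

Taking the minimum over $j$ in (i) recovers the facet numbers of \cite{LTTZ}. Part (ii) is the theorem of \cite{CLNP} with the optimal number of facets. Together the two theorems give
\[
 d+3\le\max_J m_d(J)\le d+6 .
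\]
We have not determined this maximum exactly. In particular, we do not know whether $d+3$ facets suffice for every $J$.

All our examples are built by repeatedly placing simplices of varying size over a polytope. They are Nakajima polytopes \cite{HPPS}; see \cite{CLL} for the relation between this class and smooth combinatorial products of simplices. Ferroni \cite{Ferroni} used polytopes of this kind to disprove several conjectures in Ehrhart theory. Treating the fibers as weights on the base is the weight-lifting idea of \cite{DEKW}, and Bernoulli numbers serve as a source of negative coefficients in \cite{LT,LTTZ}. The new ingredient is Proposition~\ref{prop:tower}: a family of polytopes built from only four simplices can have a volume function with arbitrary signs in all its nonconstant coefficients.

Section~\ref{sec:prelim} sets up the constructions and the required power sums. Section~\ref{sec:positive} contains the lower bound in Theorem~\ref{thm:exact}, and Sections~\ref{sec:three} and~\ref{sec:two} contain the matching examples. Theorem~\ref{thm:patterns} is proved in Section~\ref{sec:patterns}, which depends only on Section~\ref{sec:prelim}.

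\section{Preliminaries}\label{sec:prelim}

We write $\Delta_n=\{y\in\R^n:y_i\ge0,\ y_1+\cdots+y_n\le1\}$. The coefficient of $x^k$ in a polynomial $f(x)$ is denoted by $f_k$ or $[x^k]f$.

\subsection{Towers of simplices}

Let $Q\subset\R^k$ be a full-dimensional polytope, let $\ell$ be an affine function that is positive on $Q$, and let $n\ge1$. Put
\[
 Q[\ell,n]=\{(\xi,y)\in\R^k\times\R^n:\xi\in Q,\ y\in\ell(\xi)\Delta_n\}.
\]
The following fact is standard; compare \cite[Proposition~2.3]{Ferroni}.

\begin{lemma}\label{lem:smooth}
If $Q$ is a smooth lattice polytope and $\ell$ has integer coefficients, then $Q[\ell,n]$ is a smooth lattice polytope with $n+1$ more facets than $Q$.
\end{lemma}

\begin{proof}
The polytope $Q[\ell,n]$ is defined by the facet inequalities of $Q$ together with $y_i\ge0$ and $\sum_i y_i\le\ell(\xi)$. The homeomorphism $(\xi,\eta)\mapsto(\xi,\ell(\xi)\eta)$ from $Q\times\Delta_n$ onto $Q[\ell,n]$ preserves the set of tight inequalities. Hence the two polytopes have the same face lattice, and the vertices of $Q[\ell,n]$ are lattice points. At a vertex, the normals of the $k+n$ tight inequalities form a block triangular integer matrix. Its diagonal blocks consist of the primitive facet normals at a vertex of $Q$ and at a vertex of $\Delta_n$, so its determinant is $\pm1$. The primitive edge directions form the dual basis.
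\end{proof}

We shall iterate this construction with real coefficients and one real parameter $x$.

\begin{definition}
A \emph{tower} of height $h$ and dimension $n$ consists of positive integers $n_1,\ldots,n_h$ with sum $n$ and real affine functions $\ell_i(x,y^{(1)},\ldots,y^{(i-1)})$, $1\le i\le h$, where $y^{(i)}\in\R^{n_i}$. Starting from a point $K_0(x)$, it defines the polytopes
\[
 K_i(x)=K_{i-1}(x)[\ell_i(x,\cdot),n_i].
\]
We require that $\ell_i(x,\cdot)$ be positive on $K_{i-1}(x)$ for every $i$ when $x=0$.
\end{definition}

Positivity has to be tested only at vertices, whose coordinates are polynomials in $x$ and in the coefficients of the $\ell_i$. It therefore holds on an interval $|x|\le\eps_0$ with $\eps_0>0$, and it persists on this interval under small changes of the coefficients.

The integral of a monomial of degree $e$ over $\ell\Delta_k$ is a constant multiple of $\ell^{e+k}$. Integrating successively over $y^{(h)},\ldots,y^{(1)}$, we see that for $|x|\le\eps_0$ the volume of $K_h(x)$ is a polynomial $f(x)$ of degree at most $n$. It depends continuously on the coefficients of the $\ell_i$, and $f_0>0$. We call $f$ the \emph{volume polynomial} of the tower.

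\begin{lemma}\label{lem:limit}
Let $f$ be the volume polynomial of a tower of height $h$ and dimension $n$, and let $0<\eps<\eps_0$. Let $F\subset\R^q$ be a smooth lattice polytope with $q+\rho$ facets on which $0\le\xi_1\le1$, and put $d=q+n$. Then
\[
 W(t)=t^n\sum_{\xi\in tF\cap\Z^q}f(\eps\xi_1/t)\qquad(t=1,2,\ldots)
\]
is a polynomial of degree at most $d$. Moreover, there is a smooth lattice $d$-polytope $P$ with $d+\rho+h$ facets such that $e_j(P)$ has the sign of $[t^j]W$ whenever $[t^j]W\ne0$.
\end{lemma}

\begin{proof}
Suppose first that $\eps$ and the coefficients of the $\ell_i$ are rational. If $m$ is a sufficiently divisible positive integer, then the functions
\[
 \ell_i'=m^i\,\ell_i\bigl(\eps\xi_1,\ m^{-1}y^{(1)},\ldots,m^{-(i-1)}y^{(i-1)}\bigr)
\]
have integer coefficients. By Lemma~\ref{lem:smooth}, $P_m=F[\ell_1',n_1]\cdots[\ell_h',n_h]$ is a smooth lattice $d$-polytope with $d+\rho+h$ facets.

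Fix $t\ge1$ and $\xi\in tF\cap\Z^q$. Dividing $y^{(i)}$ by $m^i$ identifies the lattice points of $tP_m$ above $\xi$ with the points of $tK_h(\eps\xi_1/t)$ in the lattice $\prod_i m^{-i}\Z^{n_i}$. This polytope does not depend on $m$ and has volume $t^nf(\eps\xi_1/t)$. Convergence of Riemann sums gives
\[
 m^{-(n_1+2n_2+\cdots+hn_h)}L_{P_m}(t)\longrightarrow W(t)\qquad(m\longrightarrow\infty).
\]
A sequence of polynomials of degree at most $d$ that converges at every positive integer converges coefficientwise. Thus $W$ is a polynomial of degree at most $d$, and it lies in the closure of the set of positive multiples of Ehrhart polynomials of smooth $d$-polytopes with $d+\rho+h$ facets.

Each value $W(t)$ depends continuously on $\eps$ and on the $\ell_i$. Rational approximation therefore gives the same conclusion for real data. The assertion about signs follows.
\end{proof}

\subsection{Weighted power sums}

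Let $S_k(t)=\sum_{i=0}^t i^k$, so that $S_0(t)=t+1$. For $k\ge1$, Faulhaber's formula reads
\begin{equation}\label{eq:faulhaber}
 S_k(t)=\frac1{k+1}\sum_{l=0}^k(-1)^l\binom{k+1}{l}B_l\,t^{k+1-l},
\end{equation}
where $B_1=-1/2$. The Bernoulli numbers satisfy
\begin{equation}\label{eq:bernoulli}
 B_k=0\quad(k\ge3\text{ odd}),\qquad (-1)^{k/2}B_k<0\quad(k\ge2\text{ even}).
\end{equation}
In particular, $S_k(0)=0$ for $k\ge1$, and $[t]S_k=B_k$ for $k\ge2$.

For a polynomial $f$ of degree at most $n$ and a parameter $\eps>0$, define
\[
 W_{q,n}[f](t)=t^n\sum_{\xi\in t\Delta_q\cap\Z^q}f(\eps\xi_1/t).
\]

\begin{lemma}\label{lem:coeff}
Let $q\in\{1,2,3\}$. As $\eps\to0$, we have $[t^n]W_{q,n}[f]=f_0+O(\eps)$ and
\[
 [t^{n+1-k}]W_{q,n}[f]=\gamma_{q,k}f_k\eps^k+O(\eps^{k+1})\qquad(2\le k\le n),
\]
where
\[
 \gamma_{1,k}=B_k,\qquad \gamma_{2,k}=B_k-B_{k+1},\qquad
 \gamma_{3,k}=B_k-\tfrac32B_{k+1}+\tfrac12B_{k+2}.
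\]
If $k\ge3$ is odd, then $[t^{n+1-k}]W_{1,n}[f]=0$ for every $\eps$.
\end{lemma}

\begin{proof}
We have
\[
 W_{q,n}[f](t)=\sum_{l=0}^n f_l\eps^l\,t^{n-l}M_l(t),\qquad
 M_l(t)=\sum_{i=0}^t\binom{t-i+q-1}{q-1}i^l .
\]
For $q=1,2,3$, the polynomial $M_l$ equals, respectively,
\[
 S_l,\qquad (t+1)S_l-S_{l+1},\qquad
 \tfrac12\bigl((t+1)(t+2)S_l-(2t+3)S_{l+1}+S_{l+2}\bigr).
\]
Hence $M_0(0)=1$, $M_l(0)=0$ for $l\ge1$, and $[t]M_k=\gamma_{q,k}$ for $k\ge2$. The first equality gives the coefficient of $t^n$. For $k\ge2$, every summand with $l<k$ is divisible by $t^{n+2-k}$, and the summand with $l=k$ contributes $\gamma_{q,k}f_k\eps^k$ to the coefficient of $t^{n+1-k}$. The other summands are $O(\eps^{k+1})$. The last assertion follows from \eqref{eq:faulhaber} and \eqref{eq:bernoulli}, applied to each $t^{n-l}S_l(t)$.
\end{proof}

\section{Two positive coefficients with two additional facets}\label{sec:positive}

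We use Kleinschmidt's classification \cite{Kleinschmidt} in the form given in \cite[Theorem~2.1]{LTTZ}. Up to affine unimodular equivalence, a smooth $d$-polytope with $d+1$ facets is a dilate $a\Delta_d$, and one with $d+2$ facets is
\begin{equation}\label{eq:normal}
 \{(x,y)\in\R^p\times\R^q:\ y\in b\Delta_q,\ x\in(a+c_1y_1+\cdots+c_qy_q)\Delta_p\},
\end{equation}
where $p,q,a,b$ are positive integers, $p+q=d$, and the $c_j$ are nonnegative integers. The next proposition extends the positivity result of \cite[Proposition~3.1]{LTTZ} from $d\le4$ to all dimensions.

\begin{proposition}\label{prop:positive}
If $d\ge3$ and $P$ is a smooth lattice $d$-polytope with at most $d+2$ facets, then $e_{d-2}(P)>0$ and $e_{d-3}(P)>0$.
\end{proposition}

\begin{proof}
All coefficients of $L_{a\Delta_d}(t)=\binom{at+d}{d}$ are positive, so let $P$ be the polytope \eqref{eq:normal}. Let $X$ be its toric variety, $A$ the ample class of $P$, and $E_1,\ldots,E_{d+2}$ the divisors of the facets. The Hirzebruch--Riemann--Roch theorem \cite[Chapter~13]{CLS} gives
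\[
 e_{d-k}(P)=\frac{\td_k\cdot A^{d-k}}{(d-k)!},\qquad
 \sum_k\td_k=\prod_i\frac{E_i}{1-e^{-E_i}}.
\]
Since $z/(1-e^{-z})=1+z/2+z^2/12+O(z^4)$, we have
\begin{equation}\label{eq:todd}
 12\td_2=\sum_iE_i^2+3\sum_{i<j}E_iE_j,\qquad
 24\td_3=\sum_iE_i\sum_{j\ne i}E_j^2+3\sum_{i<j<k}E_iE_jE_k .
\end{equation}
Call a class $\alpha$ of codimension $k$ \emph{nonnegative} if $\alpha\cdot A^{d-k}\ge0$, and \emph{positive} if the inequality is strict. A product of distinct $E_i$ is the class of a subvariety when the corresponding facets meet, and is zero otherwise. As $P$ has faces of codimensions two and three, the last sum in each formula of \eqref{eq:todd} is positive. It remains to show that the first sums are nonnegative.

Denote by $H_1,\ldots,H_p$ and $D_1,\ldots,D_q$ the divisors of the facets $x_i=0$ and $y_j=0$. Let $H_0$ and $D_0$ correspond to the upper bounds on $\sum x_i$ and $\sum y_j$, whose inner normals are $(-1,\ldots,-1,c_1,\ldots,c_q)$ and $(0,\ldots,0,-1,\ldots,-1)$. The divisors of the coordinate characters show that all $H_i$ have the same class $H$ and that
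\[
 D_j=D_0-c_jH\qquad(0\le j\le q),\qquad c_0=0.
\]
The divisors $H_0,\ldots,H_p$ have no common point, so $H$ is basepoint free. Consequently, a power of $H$ times a product of distinct $D_j$ is nonnegative. For $I\subseteq\{0,\ldots,q\}$ with $|I|\ge2$,
\begin{equation}\label{eq:squares}
 (|I|-1)\sum_{j\in I}D_j^2=\sum_{\substack{j,k\in I\\ j<k}}\bigl(2D_jD_k+(c_j-c_k)^2H^2\bigr).
\end{equation}

Taking $I=\{0,\ldots,q\}$ shows that $\sum_iE_i^2$ is nonnegative. It also shows that $E_i\sum_{j\ne i}E_j^2$ is nonnegative when $E_i$ is one of $H_0,\ldots,H_p$. When $E_i=D_l$, this class equals
\[
 (p+1)D_lH^2+D_l\sum_{j\ne l}D_j^2 .
\]
For $q\ge2$ it is nonnegative by \eqref{eq:squares} with $I=\{0,\ldots,q\}\setminus\{l\}$. For $q=1$ the second term vanishes, because $D_0$ and $D_1$ are disjoint.
\end{proof}

\section{All middle coefficients negative with three additional facets}\label{sec:three}

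Let $d\ge3$, and put $n=d-1$, $a=\lceil n/2\rceil$, $b=\lfloor n/2\rfloor$. For integers $N\ge2$ and $m\ge1$, define
\[
 P_{N,m}=\{(x,y,z)\in\R\times\R^a\times\R^b:\ 0\le x\le1,\ y\in m(N+x)\Delta_a,\ z\in m(N-x)\Delta_b\}.
\]
By Lemma~\ref{lem:smooth}, this is a smooth lattice $d$-polytope with $d+3$ facets. A growing and a shrinking simplex over a segment also appear in \cite[Example~1.5]{CLNP}, and in \cite[Section~4]{LTTZ}, where the shrinking simplex is an interval. Here the dimensions and the rates of change are balanced, so that the even part of the slice volume cancels the alternation of the Bernoulli numbers.

\begin{proposition}\label{prop:allnegative}
If $N$ is sufficiently large, and $m$ is sufficiently large in terms of $N$, then $e_j(P_{N,m})<0$ for all $1\le j\le d-2$.
\end{proposition}

\begin{proof}
Set $\eps=1/N$ and
\begin{align*}
 \phi(x)&=(1+x)^a(1-x)^b,\\
 \psi(x)&=\binom{a+1}2(1+x)^{a-1}(1-x)^b+\binom{b+1}2(1+x)^a(1-x)^{b-1}.
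\end{align*}
Counting by slices and expanding in powers of $m$ gives, coefficientwise and for fixed $N$,
\begin{align}
 a!\,b!\,L_{P_{N,m}}(t)
 &=\sum_{i=0}^t\ \prod_{l=1}^a\bigl(m(Nt+i)+l\bigr)\prod_{l=1}^b\bigl(m(Nt-i)+l\bigr)\notag\\
 &=(mN)^nW_{1,n}[\phi]+(mN)^{n-1}W_{1,n-1}[\psi]+O(m^{n-2}).\label{eq:expansion}
\end{align}
The even part of $\phi$ is $(1-x^2)^b$. The even part of $\psi$ is
\[
 b(b+1)(1-x^2)^{b-1}\quad\text{if }a=b,\qquad
 (b+1)(b+1-x^2)(1-x^2)^{b-1}\quad\text{if }a=b+1.
\]
By \eqref{eq:bernoulli}, it follows that $B_k\phi_k<0$ for even $k$ with $2\le k\le n$, and that $B_k\psi_k<0$ for even $k$ with $2\le k\le n-1$.

The middle coefficients are those of $t^{n+1-k}$ with $2\le k\le n$. Apply Lemma~\ref{lem:coeff}. If $k$ is even, the coefficient of $t^{n+1-k}$ in $W_{1,n}[\phi]$ is $B_k\phi_k\eps^k+O(\eps^{k+1})$. If $k$ is odd, this coefficient is zero, and the coefficient in $W_{1,n-1}[\psi]$ is $B_{k-1}\psi_{k-1}\eps^{k-1}+O(\eps^k)$. Fix $N$ so large that these expressions are all negative. By \eqref{eq:expansion}, every middle coefficient is then a polynomial in $m$ with negative leading coefficient.
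\end{proof}

\section{A prescribed negative coefficient with two additional facets}\label{sec:two}

\begin{proposition}\label{prop:two}
For $1\le j\le d-4$, there is a smooth lattice $d$-polytope $P$ with $d+2$ facets and $e_j(P)<0$.
\end{proposition}

\begin{proof}
Take $q=2$ if $d-j$ is even and $q=3$ if $d-j$ is odd. Put $n=d-q$ and $k=n+1-j$. Then $k$ is odd and $3\le k\le n$, so $\gamma_{q,k}$ equals $-B_{k+1}$ or $-\frac32B_{k+1}$ and is nonzero. Let $\sigma=-\sgn\gamma_{q,k}$. The simplices $(1+\sigma x)\Delta_n$ form a tower of height one with volume polynomial $f=(1+\sigma x)^n/n!$. Since $k$ is odd, $\gamma_{q,k}f_k<0$. By Lemma~\ref{lem:coeff}, $[t^j]W_{q,n}[f]<0$ for small $\eps$. Now apply Lemma~\ref{lem:limit} with $F=\Delta_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Smooth simplices have positive Ehrhart coefficients, so $m_{d,j}\ge d+2$ for all $j$. Proposition~\ref{prop:two} gives equality for $j\le d-4$. For $j\ge d-3$, Proposition~\ref{prop:positive} gives $m_{d,j}\ge d+3$, and hence also $m_d(\{1,\ldots,d-2\})\ge d+3$. The polytope of Proposition~\ref{prop:allnegative} attains both bounds.
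\end{proof}

\section{Arbitrary signs with six additional facets}\label{sec:patterns}

Lemmas~\ref{lem:limit} and~\ref{lem:coeff} transfer signs from a volume polynomial to an Ehrhart polynomial. We therefore look for towers of bounded height whose volume polynomials have prescribed signs. The first lemma shows that about one free parameter for every two signs is enough. The second extracts these parameters from a single simplex.

\begin{lemma}\label{lem:half}
Let $p,r$ be positive integers with $r\le p+1$, and let $\sigma_0,\ldots,\sigma_{p+r}\in\{\pm1\}$. There are $\tau\in\{\pm1\}$ and a real polynomial $\Psi$ of degree at most $p$ such that
\[
 \sgn\,[x^i]\bigl((1+\tau x)^r\Psi(x)\bigr)=\sigma_i\qquad(0\le i\le p+r).
\]
\end{lemma}

\begin{proof}
The numbers of sign changes in the sequences $(\sigma_i)$ and $((-1)^i\sigma_i)$ add up to $p+r\le2p+1$. Choose $\tau$ so that $(\tau^i\sigma_i)$ has at most $p$ sign changes. Placing one root at each sign change gives a polynomial $\pi$ of degree at most $p$ with $\sgn\pi(i)=\tau^i\sigma_i$. The polynomial
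\[
 \pi\Bigl(x\frac{d}{dx}\Bigr)(1+\tau x)^{p+r}=\sum_{i=0}^{p+r}\binom{p+r}{i}\pi(i)\tau^ix^i
\]
has the required signs. It is divisible by $(1+\tau x)^r$, because the differential operator has order at most $p$.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $\mu$ be an affine function on $\R^r$ with distinct values at the vertices of $\Delta_r$. Then
\[
 \lambda\longmapsto\Bigl(\int_{\Delta_r}\lambda\mu^k\Bigr)_{0\le k\le r}
\]
is a bijection from the space of affine functions on $\R^r$ to $\R^{r+1}$.
\end{lemma}

\begin{proof}
Let $\mu_i$ and $\lambda_i$, $0\le i\le r$, be the values at the vertices, and let $\eta_0,\ldots,\eta_r$ be the barycentric coordinates. Dirichlet's formula $\int_{\Delta_r}\prod_i\eta_i^{a_i}=\prod_ia_i!/(r+\sum_ia_i)!$ and the multinomial theorem give
\[
 \sum_{k\ge0}\frac{(k+r+1)!}{k!}\,z^k\int_{\Delta_r}\lambda\mu^k
 =\Bigl(\prod_{i=0}^r\frac1{1-\mu_iz}\Bigr)\sum_{i=0}^r\frac{\lambda_i}{1-\mu_iz}.
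\]
If the integrals vanish for $0\le k\le r$, then $\sum_i\lambda_i\mu_i^k=0$ for $0\le k\le r$. The Vandermonde determinant forces $\lambda=0$. The map is thus injective, and both spaces have dimension $r+1$.
\end{proof}

\begin{proposition}\label{prop:tower}
For every $n\ge1$ and all $\sigma_1,\ldots,\sigma_n\in\{\pm1\}$, there is a tower of dimension $n$ and height at most four whose volume polynomial satisfies $\sgn f_k=\sigma_k$ for $1\le k\le n$.
\end{proposition}

\begin{proof}
For $n\le3$, take the box with side lengths $1+a_ix$, where $a_i=\sigma_{i-1}\sigma_i\delta^i$, $\sigma_0=1$, and $\delta>0$ is small. Then $f_k=a_1\cdots a_k(1+O(\delta))$ has sign $\sigma_k$.

Let $n\ge4$. Replacing $x$ by $-x$ in a tower multiplies $f_k$ by $(-1)^k$, so we may assume that $\sigma_1=-1$. Put
\[
 p=\lfloor n/2\rfloor-1,\qquad r=\lceil n/2\rceil-1 .
\]
Then $p+r=n-2$ and $1\le p\le r\le p+1$.

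\emph{The tower.}
Fix an affine function $\mu$ on $\R^r$ whose values at the vertices of $\Delta_r$ are distinct and lie in $(0,1)$. Write $u=x+\mu(y)$. A real number $\beta$ and an affine function $\lambda=\lambda(x,y)$ will be chosen below. Consider the points $(y,v,z,w)\in\R^r\times\R\times\R^p\times\R$ with
\begin{equation}\label{eq:tower}
\begin{aligned}
 &y\in(1+\beta x)\Delta_r,&\qquad&0\le v\le1-u,\\
 &z\in(u+v)\Delta_p,&&0\le w\le u+(p+2)v-(p+1)\lambda .
\end{aligned}
\end{equation}
At $x=0$ we have $0<u<1$. Hence \eqref{eq:tower} is a tower of height four and dimension $n$ provided that
\begin{equation}\label{eq:small}
 (p+1)\lambda(0,y)<\mu(y)\qquad(y\in\Delta_r).
\end{equation}
This holds for all sufficiently small $\lambda$.

\emph{Its volume polynomial.}
Fix $x$ and $y$, integrate over $w$ and $z$, and substitute $s=u+v$. The volume of the resulting fiber is $1/p!$ times
\[
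 \int_u^1s^p\bigl((p+2)s-(p+1)(u+\lambda)\bigr)\,ds=1-u-\lambda+\lambda u^{p+1}.
\]
The upper bound for $w$ was chosen so that the two terms $u^{p+2}$ cancel here. Substituting $y=(1+\beta x)\eta$, we obtain
\begin{equation}\label{eq:volume}
 p!\,f(x)=(1+\beta x)^rG(x),\qquad
 G(x)=\int_{\Delta_r}\bigl(1-u-\lambda+\lambda u^{p+1}\bigr)\Big|_{y=(1+\beta x)\eta}\,d\eta .
\end{equation}
For fixed $\eta$, both $u$ and $\lambda$ are affine in $x$. Thus $\deg G\le p+2$, and only the term $\lambda u^{p+1}$ contributes in degrees at least two. We may therefore write
\begin{equation}\label{eq:G}
 G(x)=G_0+G_1x+x^2\,(T_\beta\lambda)(x),
\end{equation}
where $T_\beta$ is a linear map from the affine functions of $(x,y)$ to the polynomials of degree at most $p$. The map $T_\beta$ depends continuously on $\beta$. The numbers $G_0,G_1$ depend continuously on $(\beta,\lambda)$, and $G_1=-1/r!$ at $(\beta,\lambda)=(0,0)$.

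The map $T_0$ is surjective. Indeed, if $\lambda$ depends only on $y$, then
\[
 T_0\lambda=\sum_{k=0}^{p-1}\binom{p+1}{k}x^{p-1-k}\int_{\Delta_r}\lambda\mu^k ,
\]
and by Lemma~\ref{lem:moments} every polynomial of degree at most $p-1$ has this form. For $\lambda=x$, the polynomial $T_0\lambda$ has degree exactly $p$. Choose a subspace on which $T_0$ is bijective. For small $|\beta|$, the restriction of $T_\beta$ to this subspace is still bijective, and its inverse $R_\beta$ is bounded uniformly in $\beta$.

\emph{Choice of the parameters.}
Lemma~\ref{lem:half}, applied to the $p+r+1$ signs $\sigma_2,\ldots,\sigma_n$, gives $\tau\in\{\pm1\}$ and $\Psi$ with $\deg\Psi\le p$ such that
\[
 (1+\tau x)^r\Psi(x)=\sum_{k=2}^nc_kx^{k-2},\qquad\sgn c_k=\sigma_k .
\]
For small $\delta,\theta>0$, set
\[
 \beta=\tau\theta,\qquad\lambda=\delta R_\beta\bigl(\Psi(\theta x)\bigr).
\]
Then $\lambda=O(\delta)$ uniformly in $\theta$. Fix $\delta$ so small that, for all sufficiently small $\theta$, condition \eqref{eq:small} holds and $G_1<-1/(2\,r!)$. The numbers $G_0,G_1$ stay bounded as $\theta\to0$. By \eqref{eq:volume} and \eqref{eq:G},
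\[
 p!\,f(x)=(1+\tau\theta x)^r(G_0+G_1x)+\delta\sum_{k=2}^nc_k\theta^{k-2}x^k .
\]
Consequently,
\[
 p!\,f_1=G_1+O(\theta),\qquad
 p!\,f_k=\delta c_k\theta^{k-2}+O(\theta^{k-1})\quad(2\le k\le n).
\]
For sufficiently small $\theta$, all these coefficients have the required signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Put $n=d-2$. For $1\le j\le d-2$, let $s_j=-1$ if $j\in J$ and $s_j=1$ otherwise.

\emph{The case $d-2\notin J$.}
For $k\ge2$, exactly one of $B_k$ and $B_{k+1}$ is nonzero, so $\gamma_{2,k}\ne0$. By Proposition~\ref{prop:tower}, there is a tower of dimension $n$ and height at most four such that
\[
 \sgn(\gamma_{2,k}f_k)=s_{n+1-k}\qquad(2\le k\le n).
\]
Let $\eps$ be small. By Lemma~\ref{lem:coeff}, the coefficient of $t^j$ in $W_{2,n}[f]$ has sign $s_j$ for $1\le j\le d-3$, and the coefficient of $t^{d-2}$ is $f_0+O(\eps)>0$. Lemma~\ref{lem:limit} with $F=\Delta_2$ gives a smooth $d$-polytope that realizes $J$ and has at most $d+5$ facets.

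\emph{The general case.}
For a positive integer $c$, let
\[
 F=\{\xi\in\R^2:\ 0\le\xi_1\le1,\ 0\le\xi_2\le c(1+\xi_1)\}.
\]
This is a smooth quadrilateral by Lemma~\ref{lem:smooth}. The column $\xi_1=i$ of $tF$ contains $c(t+i)+1$ lattice points. For a tower of dimension $n$ with volume polynomial $f$, the polynomial in Lemma~\ref{lem:limit} is therefore
\[
 W=cU+V,\qquad U=W_{1,n+1}[f]+\eps^{-1}W_{1,n+1}[xf],\qquad V=W_{1,n}[f].
\]
The middle coefficients are those of $t^{d-k}$ with $2\le k\le n+1$. For even $k$, Lemma~\ref{lem:coeff} gives
\[
 [t^{d-k}]U=B_kf_{k-1}\eps^{k-1}+O(\eps^k).
\]
For odd $k$, it gives
\[
 [t^{d-k}]U=0,\qquad [t^{d-k}]V=B_{k-1}f_{k-1}\eps^{k-1}+O(\eps^k).
\]
The Bernoulli numbers in these leading terms are nonzero, and each of $f_1,\ldots,f_n$ occurs for exactly one $k$. By Proposition~\ref{prop:tower}, we can choose a tower of height at most four for which the leading term has sign $s_{d-k}$ for every $k$.

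Fix $\eps<\eps_0$ so small that the leading terms determine the signs. The polynomials $U,V$ and the bound $\eps_0$ do not depend on $c$. For sufficiently large $c$, we thus have $\sgn[t^j]W=s_j$ for all $1\le j\le d-2$. Lemma~\ref{lem:limit}, now with $\rho=2$, gives a smooth $d$-polytope that realizes $J$ and has at most $d+6$ facets.
\end{proof}

\end{document}
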